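# A short proof of the uniqueness of the Bryant soliton among rotationally symmetric ancient Ricci flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that a complete, rotationally symmetric ancient Ricci flow on $\mathbb R^n$, $n\ge3$, with nonnegative sectional curvature is flat or is the Bryant soliton. This contains the theorems of Brendle ($n=3$) and Li–Zhang ($n\ge4$) on rotationally symmetric $\kappa$-solutions, and needs neither noncollapsing nor a curvature bound. The proof consists of a gradient estimate and an $L^1$ comparison in one space variable.

## 1. Introduction

For each $n\ge3$, the *Bryant soliton* is a complete $O(n)$-invariant steady gradient Ricci soliton on $\mathbb R^n$ with positive sectional curvature. Its orbit at distance $s$ from the origin has radius comparable to $\sqrt s$ as $s\to\infty$. It generates an eternal Ricci flow that moves by radial diffeomorphisms. See [7] and [9, Chapter 1]. Apart from the classical strong maximum principle, these facts are the only results we quote in the proof.

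**Theorem 1.** *Let $n\ge3$, and let $g(t)$, $t\in(-\infty,0]$, be a smooth Ricci flow of complete $O(n)$-invariant metrics on $\mathbb R^n$ with nonnegative sectional curvature. Then the flow is flat or, up to scaling, isometric to the Bryant soliton.*

As usual, a complete noncompact flow is called *rotationally symmetric* if it is an $O(n)$-invariant flow on $\mathbb R^n$, or on $\mathbb R\times S^{n-1}$, or is a quotient of a flow of the latter kind.

**Corollary 2.** *A complete, noncompact, nonflat, rotationally symmetric ancient Ricci flow of dimension $n\ge3$ with nonnegative sectional curvature is the Bryant soliton up to scaling, or a shrinking round cylinder, or a quotient of such a cylinder. If its curvature operator is positive, it is the Bryant soliton.*

### Previous results

A *$\kappa$-solution* is a complete nonflat ancient flow with bounded nonnegative curvature operator that is $\kappa$-noncollapsed on all scales. For $\kappa$-solutions, Corollary 2 is due to Brendle [5, Theorem 1.1] when $n=3$ and to Li and Zhang [11, Theorems 1.5 and 1.6] when $n\ge4$. Their proofs use:

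- Perelman's compactness and structure theory, which Li and Zhang first extend to higher dimensions;
- the neck stability theorem of Kleiner and Lott;
- barriers built from singular steady solitons;
- a spectral analysis of the rescaled flow on the cylinder;
- Hamilton's Harnack inequality and its equality case.

The classifications of Brendle–Naff [6] and Hebbar [10] build on the symmetric case. Bamler–Kleiner [3] gave another proof of the reduction to the symmetric case in dimension three. Recently Bamler–Lai [4] classified asymptotically cylindrical $\kappa$-solutions with dominant linear mode, without assuming symmetry, by a high-order asymptotic analysis near the cylinder.

### What is new

Our proof uses none of the tools listed above. It treats all $n\ge3$ at once, and it removes the hypotheses of noncollapsing and bounded curvature. The structure theorems of [11] for flows without symmetry are neither used nor reproved.

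Write the metric as $\rho(r,t)^2dr^2+r^2g_{S^{n-1}}$. There are two steps.

1. The maximum principle gives the universal estimate $|r\rho_r-\rho|\le C(n)$. It implies $|\rho-br|\le C(n)$ for a constant $b$.
2. The equation for $\rho$ is a conservation law with a dissipative source. Integrating it shows that a flow with smaller $b$ has smaller $\rho$. This squeezes the flow between rescalings of the Bryant soliton.

The warped product equations and the use of $r$ as a coordinate are standard [1, 2, 5]. The limit of $\rho/r$ also appears near the end of the proofs in [5, 11]. Our cutoff argument follows the method of Cheng–Yau [8], and our comparison follows the classical $L^1$ contraction argument for nonlinear diffusion [12].

## 2. Evolution equations

Call a flow *admissible* if it satisfies the hypotheses of Theorem 1. Fix an admissible flow and put $m=n-2\ge1$. Constants $C,C_0,C_1$ depend only on $n$. Write
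$$g(t)=ds^2+r^2g_{S^{n-1}},\qquad p=r_s,$$
where $s=s(x,t)\in[0,\infty)$ is the distance from the origin. Until Section 5, time derivatives are taken at a fixed point $x\in\mathbb R^n$.

The radial and orbital sectional curvatures are $-p_s/r$ and $(1-p^2)/r^2$. The Ricci flow therefore reads
$$r_t=p_s-\frac{m(1-p^2)}r,\qquad \partial_t(ds)=(m+1)\frac{p_s}r\,ds. \tag{1}$$
Thus $[\partial_t,\partial_s]=-(m+1)(p_s/r)\partial_s$, and differentiating the first equation gives
$$p_t=p_{ss}+(m-1)\frac{pp_s}{r}+\frac{mp(1-p^2)}{r^2}. \tag{2}$$

The function $r$ is positive and concave in $s\in(0,\infty)$, and $p=1$ at the origin. Hence $0\le p\le1$. In fact $p>0$. For positive curvature this holds because $p$ is strictly decreasing, and in general it follows from the strong maximum principle applied to (2).

We also have
$$s_t\le0,\qquad\text{and } s_t \text{ is bounded on }\mathbb R^n\times[t_0,0]\text{ for each }t_0<0. \tag{3}$$
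Indeed, $-s_t=(m+1)\int_0^s(-p_s/r)\,ds$. The part of this integral in $\{|x|\le1\}$ is bounded by smoothness and compactness. The remaining part is at most $1/r|_{|x|=1}$, because $r$ increases and $p$ decreases within $[0,1]$.

We now pass to scale-invariant notation:
$$D=r\partial_s,\qquad T=r^2\partial_t,\qquad y=-D\log p\ge0.$$
The function $y$ is continuous and vanishes at the origin. We have
$$Dr=pr,\qquad Dp=-py,\qquad r^2\partial_s^2=D^2-pD.$$
Equations (1) give $r^2[\partial_t,D]=m(py-1+p^2)D$, and so
$$TDf=(D-2p)Tf+m(py-1+p^2)Df. \tag{4}$$
Equation (2) becomes
$$T\log p=y^2-Dy-(m-2)py+m(1-p^2). \tag{5}$$
Taking $f=\log p$ in (4), we obtain
$$\begin{aligned}
Ty={}&D^2y-2yDy+(m-2)(pDy-py^2)-2mp^2y\\
&+2p\big[y^2-Dy-(m-2)py+m(1-p^2)\big]+my(py-1+p^2).
\end{aligned}\tag{6}$$

Define the linear parabolic operator
$$L=T-D^2-\big((m-4)p-2y\big)D=r^2(\partial_t-\partial_s^2)-\big((m-3)p-2y\big)D.$$
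It obeys the product and chain rules
$$L(fh)=fLh+hLf-2Df\,Dh,\qquad L(F(f))=F'(f)Lf-F''(f)(Df)^2.$$
Equation (5) says that $L\log p=m(1-p^2)-2py-y^2$. Hence, for real $k$,
$$Lp^k=kp^k\big[m(1-p^2)-2py-(k+1)y^2\big]. \tag{7}$$
Collecting terms in (6) gives
$$Ly=4py^2+(4-3m)p^2y-my+2mp(1-p^2).$$
Combining this with (7) for $k=1$, we get
$$L(y+2p)=-m(1+3p^2)y+4mp(1-p^2), \tag{8}$$
$$L(y-p)=-m(y-p)+p\big[6y^2+(6-3m)py-mp^2\big]. \tag{9}$$

## 3. A maximum principle

**Lemma 3.** *Let $E$ be a continuous radial function on $\mathbb R^n\times(-\infty,0]$ that is smooth away from the origin and nonpositive at the origin. Suppose there is a constant $K>0$ such that, wherever $E>0$,*
$$E\le K(1+y)\qquad\text{and}\qquad LE\le y|DE|-K^{-1}(1+y)^2E.$$
*Then $E\le0$ everywhere.*

*Proof.* Fix $\varepsilon\in(0,1)$ and put $N=1+r^2-t$. By (3), we can choose $\delta\in(0,1)$ so small that $\delta r\le1$ and $\delta r^2|s_t|\le1$ on $\{N\le e^{1/\varepsilon}\}$. Set
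$$\Phi=\log N+\delta s,\qquad \varphi=1-\varepsilon\Phi\le1,\qquad \Omega=\{\varphi\ge0\}.$$
On $\Omega$ we have $N\le e^{1/\varepsilon}$ and $s(x,0)\le s(x,t)\le1/(\varepsilon\delta)$. Since $g(0)$ is complete, $\Omega$ is compact.

By (1),
$$N_t-N_{ss}=-2m(1-p^2)-2p^2-1\ge-2m-1.$$
Since $r^2\le N$ and the logarithm is concave, on $\Omega$ we have
$$r^2(\Phi_t-\Phi_{ss})\ge-2m-2,\qquad 0\le D\Phi=\frac{2pr^2}{N}+\delta r\le3.$$
The term $2yD\Phi$ in $L\Phi$ is nonnegative, so $L\Phi\ge-C$. Thus $|D\varphi|\le3\varepsilon$ and $L\varphi\le C\varepsilon$ on $\Omega$.

Suppose that the maximum of $\varphi E$ over $\Omega$ is positive. It is attained away from the origin, at a point where $\varphi>0$ and $E>0$. There $DE=-E\,D\varphi/\varphi$, and
$$0\le\frac{\varphi}{E}\,L(\varphi E)\le3\varepsilon\varphi y-K^{-1}\varphi^2(1+y)^2+C\varepsilon+18\varepsilon^2.$$
So the number $X=\varphi(1+y)$ satisfies $K^{-1}X^2\le3\varepsilon X+(C+18)\varepsilon$. Hence $X\le K'\sqrt\varepsilon$, where $K'$ depends only on $n$ and $K$. At the maximum point, $\varphi E\le KX$.

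In all cases, therefore, $\varphi E\le KK'\sqrt\varepsilon$ on $\Omega$. Let $\varepsilon\to0$. Since $\delta<1$, we have $\varphi\to1$ at every fixed point, and so $E\le0$. ∎

## 4. The gradient estimate

**Proposition 4.** *Every admissible flow satisfies $|y-p|\le C_0p^2$.*

Since $p-y=D\log(rp)$, this is a gradient estimate for the positive function $rr_s$.

*Proof.* **Step 1: $y+2p\le6$.** Put $Y=y+2p-6$ and $E=\sqrt p\,Y$. By (8) and (7),
$$LY\le-m(y-4p)\le-mY,\qquad L\sqrt p\le\Big(\frac m2-\frac34y^2\Big)\sqrt p.$$
Since $D\sqrt p=-\frac12y\sqrt p$, the cross term in the product rule is
$$-2D\sqrt p\;DY=y\sqrt p\,DY=yDE+\tfrac12y^2E.$$
Wherever $E>0$, it follows that
$$LE\le yDE-\Big(\frac m2+\frac{y^2}4\Big)E\le y|DE|-\tfrac18(1+y)^2E.$$
Also $E\le y$, and $E=-4$ at the origin. Lemma 3 gives $Y\le0$.

**Step 2.** Put $z=y-p$. By Step 1, $0\le y\le6$ and $|z|\le6$.

The bracket in (9) is a quadratic form in $z$ and $p$, so its absolute value is at most $C(z^2+p^2)$. We also have
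$$|z|^3\le6z^2,\qquad p^3|z|\le pz^2+p^4,\qquad y^2\le z^2+12p.$$
Hence (9) and (7) give a constant $C_1\ge1$ such that
$$zLz\le-(1-C_1p)z^2+C_1p^4,\qquad Lp^4\ge4p^4(1-C_1p-5z^2). \tag{10}$$

Now set
$$A=e^{720}(4C_1)^4,\qquad E=e^{20z^2}-1-Ap^4.$$
Wherever $E>0$, we have $Ap^4<e^{20z^2}\le e^{720}$, and therefore $C_1p<\frac14$. In particular $E\le0$ at the origin. Wherever $E>0$, the convexity of $e^{20z^2}$ and (10) give
$$\begin{aligned}
LE&\le40e^{20z^2}zLz-A\,Lp^4\\
&\le-30z^2e^{20z^2}+\big(40C_1e^{720}-3A\big)p^4+20z^2Ap^4\\
&\le-10z^2e^{20z^2}\\
&\le-\tfrac12E.
\end{aligned}$$
The last line uses $e^a-1\le ae^a$. Since $E$ is bounded above and $y\le6$, Lemma 3 applies and gives $E\le0$. Thus
$$20z^2\le e^{20z^2}-1\le Ap^4,$$
which proves the proposition. ∎

## 5. Comparison

Since $p>0$, we may use $r$ as the radial coordinate:
$$g(t)=\rho(r,t)^2dr^2+r^2g_{S^{n-1}},\qquad \rho=1/p\ge1.$$
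We call $\rho$ the *profile* of the flow. It is smooth up to $r=0$, and $\rho(0,t)=1$.

From now on, time derivatives of $p$ and $\rho$ are taken at fixed $r$. We have $\partial_s=p\,\partial_r$ and $y=-rp_r$. By (1), the radius of a fixed point of $\mathbb R^n$ moves according to
$$\frac{dr}{dt}=pp_r-\frac{m(1-p^2)}r. \tag{11}$$
Subtracting $p_r\,dr/dt$ from the right side of (2) gives
$$p_t=p^2p_{rr}+\frac{m-p^2}{r}\,p_r+\frac{mp(1-p^2)}{r^2}.$$
Multiplying by $-r/p^2$ puts this in divergence form:
$$r\rho_t=J_r-\frac mr\Big(\rho-\frac1\rho\Big),\qquad J=m\rho+\frac2\rho+\frac{r\rho_r}{\rho^2}. \tag{12}$$
Note that $J=m\rho+2p+y$.

**Lemma 5.** *The profile of an admissible flow is defined for all $r\ge0$. There is a constant $b\ge0$, which we call its slope, such that*
$$|\rho(r,t)-br|\le C_0\qquad\text{for all }r\ge0,\ t\le0.$$

*Proof.* We have $r\rho_r-\rho=(y-p)/p^2$. Proposition 4 therefore gives
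$$|(\rho/r)_r|\le C_0r^{-2}.$$
So at each time $\rho$ is bounded on bounded ranges of $r$. Completeness means that $\int\rho\,dr=\infty$, so $r$ takes all values in $[0,\infty)$. The limit $b(t)=\lim_{r\to\infty}\rho/r\ge0$ exists, and integration from $r$ to $\infty$ gives $|\rho-b(t)r|\le C_0$.

It remains to show that $b(t)$ is constant. It is locally bounded, since $b(t)\le\rho(1,t)+C_0$. Fix $t_1<t_2$, integrate (12) over $[0,R]\times[t_1,t_2]$, and let $R\to\infty$. The left side is
$$\tfrac13\big(b(t_2)-b(t_1)\big)R^3+O(R^2).$$
The right side is $O(R)$, because $0\le J\le m\rho+6$ and $(\rho-1/\rho)/r$ is bounded for $t\in[t_1,t_2]$. Hence $b(t_1)=b(t_2)$. ∎

**Lemma 6.** *Let $\rho$ and $\tilde\rho$ be the profiles of two admissible flows on $\mathbb R^n$ with slopes $b<\tilde b$. Then $\rho\le\tilde\rho$ everywhere.*

*Proof.* Put $w=\rho-\tilde\rho$. By Lemma 5, $w\le2C_0-(\tilde b-b)r$. So there is an $R$, independent of $t$, such that $w<0$ for $r\ge R$. The function
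$$I(t)=\int_0^R r\max\{w(r,t),0\}\,dr$$
satisfies $0\le I\le C_0R^2$. It is locally Lipschitz, and $I'(t)=\int_{\{w(\cdot,t)>0\}}rw_t\,dr$ for almost every $t$.

Fix $t$, and let $(\alpha,\beta)\subset(0,R)$ be a component of $\{w(\cdot,t)>0\}$. Then $w=0$ at both endpoints, including when $\alpha=0$. Moreover $w_r(\alpha)\ge0\ge w_r(\beta)$. At the endpoints, the fluxes in (12) satisfy $J-\tilde J=rw_r/\rho^2$. Consequently,
$$\int_\alpha^\beta rw_t\,dr
=\Big[\frac{rw_r}{\rho^2}\Big]_\alpha^\beta-\int_\alpha^\beta\frac mr\Big(1+\frac1{\rho\tilde\rho}\Big)w\,dr
\le-\frac m{R^2}\int_\alpha^\beta rw\,dr.$$
Summing over the components gives $I'\le-mR^{-2}I$ almost everywhere. Thus, for $t_0<t$,
$$I(t)\le C_0R^2e^{-m(t-t_0)/R^2}.$$
Letting $t_0\to-\infty$ gives $I(t)=0$. ∎

**Proof of Theorem 1.** The Bryant soliton is an admissible flow. It moves by radial diffeomorphisms, so its profile $B(r)$ is independent of time. Its slope is positive: otherwise Lemma 5 would give $s\le C_0r$, whereas $r$ is comparable to $\sqrt s$ at infinity.

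The rescaling $g(t)\mapsto\lambda^{-2}g(\lambda^2t)$ replaces a profile $\rho(r,t)$ by $\rho(\lambda r,\lambda^2t)$. We may therefore normalize $B$ to have slope $1$. Then for each $\lambda>0$, the function $B(\lambda r)$ is the profile of a rescaled Bryant soliton of slope $\lambda$.

Let $\rho$ be the profile of the given flow, and let $b$ be its slope. Lemma 6 gives
$$\rho(r,t)\le B(\lambda r)\quad\text{if }\lambda>b,\qquad\quad \rho(r,t)\ge B(\lambda r)\quad\text{if }0<\lambda<b.$$
Let $\lambda\to b$. If $b=0$, then $1\le\rho\le B(0)=1$, and the flow is flat. If $b>0$, then $\rho(r,t)=B(br)$ for all $r$ and $t$. So every time slice is isometric to the same rescaled Bryant soliton.

Finally, the ODE (11) is determined by the profile. The isometry that matches the radial and angular coordinates of the two flows at time $0$ therefore matches them at all times. Hence it is an isometry of flows. ∎

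**Proof of Corollary 2.** On $\mathbb R^n$, apply Theorem 1. Otherwise, lift the flow to $\mathbb R\times S^{n-1}$ and write it as $ds^2+r^2g_{S^{n-1}}$. At each time, $r$ is a positive concave function of $s\in\mathbb R$, and hence is constant in $s$. By (1), $ds$ is independent of time and $(r^2)_t=-2m$. This is the shrinking round cylinder, whose curvature operator is not positive. ∎
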